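\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Creation operators for all reduced root systems]{Creation operators for the Macdonald polynomials of all reduced root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rodrigues formula of Lapointe and Vinet is extended from type $A$ to the Macdonald polynomials of every reduced irreducible root system. In rank $n$ it involves $n$ explicit difference operators and, as in type $A$, one homogenizing variable. We also determine all the maps between dominant weights that a difference operator can induce on the Macdonald polynomials. It follows that, without the extra variable, there is no Rodrigues formula at fixed parameters, while there always is one if the operators may shift the parameters. The least number of operators is then $n+1$ for the simply laced systems of rank $n\geq 2$, and $n$ for all the others.
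\end{abstract}

\maketitle

\section{Introduction}

Every root system $R$ carries a family of Weyl-invariant orthogonal polynomials $P_\lambda$, introduced by Macdonald \cite{M1}, which deform the Weyl characters and diagonalize a commuting family of difference operators. In type $A$, Lapointe and Vinet \cite{LV1,LV2} and Kirillov and Noumi \cite{KN1,KN2} found difference operators $B_j$, independent of $\lambda$, such that the integral forms are given by the Rodrigues formula
\begin{equation}\label{LV}
J_\lambda=B_N^{\lambda_N}B_{N-1}^{\lambda_{N-1}-\lambda_N}\cdots B_1^{\lambda_1-\lambda_2}\cdot 1 .
\end{equation}
We shall prove a formula of this kind for every reduced irreducible root system, and shall find exactly when creation operators exist.

Formula \eqref{LV} uses $N$ variables for a root system of rank $N-1$. We first allow every root system one extra variable in the same way. This gives a Rodrigues formula with one operator for each fundamental weight, and with a product normalization that clears all denominators. In type $A$ our operators are the $B_j^{(3)}$ of \cite{LV2}. The identification proves the conjectures of \cite{LV1,LV2} on their commutation and on their action on arbitrary Macdonald polynomials. Next we show that a map between dominant weights is induced by a difference operator if and only if its displacement is locally constant, in a sense made precise below. This criterion decides what happens without the extra variable. No finite set of operators is then sufficient at fixed parameters. If the parameters may be shifted, as in the classical formula for the Jacobi polynomials, a Rodrigues formula always exists, and we compute the least number of operators that it requires.

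The problem of going beyond type $A$ was raised in \cite[Remark 5.3]{KN2} and in \cite{No}. Koornwinder \cite{Ko} and Sahi \cite{Sa2} studied rank one, and \cite{Ko} also treats one-row $BC_2$ Jacobi polynomials. Rains \cite{Ra} built the Koornwinder polynomials by combining difference operators with integral operators. Raising operators that depend on $\lambda$ were obtained from Pieri formulas in \cite{GLP}. For general root systems, Cherednik's intertwiners \cite{Ch3} create the nonsymmetric polynomials, which must be symmetrized afterwards (see also \cite{NW,RY}). Our operators, like those in \eqref{LV}, pass from one symmetric Macdonald polynomial to another at every step. Two ideas are borrowed from \cite{LV1}: removing unwanted Pieri terms with Macdonald operators, and conjugating a multiplication operator by a diagonal one. The second appears there as a conjecture. We know of no published proof of it, although related type $A$ identities are found in \cite{BF,GM}.

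Section~2 introduces the operators that we allow and a topology on the spectrum. Section~3 lists the known properties of the Macdonald polynomials that will be needed. All the results are in Section~4: the Rodrigues formula (Theorem~\ref{rod}), its type $A$ case (Theorem~\ref{typeA}), the existence criterion (Theorem~\ref{crit}) and the formulas without extra variable (Theorem~\ref{plain}).

\section{Root systems and difference operators \cite{M1,M2}}

Let $R$ be a reduced irreducible root system spanning a Euclidean space $V_0$. We write $W$ for its Weyl group, $\alpha_1,\dots,\alpha_n$ for the simple roots, $s_i$ for the simple reflections, $\omega_i$ for the fundamental weights and $L_0$ for the weight lattice. Macdonald's theory requires a second root system $\hat R=\{\hat\alpha\}$. Either $\hat\alpha=\alpha^\vee$ for all $\alpha$, or $\hat\alpha=\alpha$ for all $\alpha$ and the short roots have squared length $2$. Both choices are allowed, and hats will mark the objects attached to $\hat R$. In both cases $\ip{\alpha}{\hat L_0}\subseteq\mathbb Z$. Fix an even integer $h>0$ with $h\ip{L_0}{\hat L_0}\subseteq\mathbb Z$.

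In the \emph{plain setting} we put $V=V_0$, $L=L_0$, $\hat L=\hat L_0$. In the \emph{extended setting} we adjoin a unit vector $\epsilon$, orthogonal to $V_0$ and fixed by $W$, and put
\[
V=V_0\oplus\mathbb R\epsilon,\qquad L=L_0\oplus h^{-1}\mathbb Z\epsilon,\qquad \hat L=\hat L_0\oplus\mathbb Z\epsilon .
\]
Statements hold in both settings unless one is specified. The \emph{coordinates} of $\lambda\in L$ are the integers $a_i(\lambda)=\ip{\lambda}{\alpha_i^\vee}$, and $L_+$ is the set of dominant weights, those with no negative coordinate. We write $\mu\leq\lambda$ if $\lambda-\mu$ is a sum of simple roots. For $\omega\in L_+$, let $\Pi(\omega)$ be the finite set of all $\gamma$ with $w\gamma\leq\omega$ for every $w\in W$. It lies in the convex hull of $W\omega$.

Take one indeterminate $k_\alpha$ for each $W$-orbit of roots, and set
\[
\rho_k=\tfrac12\sum_{\alpha>0}k_\alpha\alpha=\sum_i k_{\alpha_i}\omega_i,\qquad
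\hat\rho_k=\tfrac12\sum_{\alpha>0}k_\alpha\hat\alpha .
\]
Relations that involve $k$ are meant to hold identically in $k$. Let $K$ be the field of rational functions over $\mathbb C$ in the independent variables $q^{1/h}$ and $q^{k_\alpha/h}$. Let $A=K[L]$ and $\hat A=K[\hat L]$ be the group algebras, and let $m_\lambda$ denote the orbit sums in either. We evaluate by the rule $e^\lambda(y)=q^{\ip{\lambda}{y}}$ and define $(\tau_\eta f)(y)=f(y+\eta)$. The extra variable of the extended setting is $z=e^\epsilon\in A$.

A \emph{difference operator} is a finite sum $\sum_{\eta\in\hat L}b_\eta\tau_\eta$ with coefficients in the fraction field of $A$. Every element of the double affine Hecke algebra acts on $A^W$ as such an operator. If $l$ is a $W$-invariant function $R\to\mathbb Z$, let $\kappa_l$ be the substitution $k\mapsto k+l$. An \emph{operator of shift $l$} is a product $B\kappa_l$, where $B$ is a difference operator. Shifts add under composition.

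For $\mu\in L$ and $\nu\in\hat L$, put $y_\mu=\mu+\rho_k$ and $\hat y_\nu=\nu+\hat\rho_k$. For $E\subseteq L$, put $y_E=\{y_\mu:\mu\in E\}$. The points $wy_\mu$ are distinct for distinct pairs $(w,\mu)$. We give the set $\mathcal Y=Wy_L$ the Zariski topology, whose closed sets are the zero sets of subsets of $\hat A$.

\begin{lemma}\label{sep}
(i) If $\zeta\in\hat L_+$ and $m_\zeta(y_\mu)=m_\zeta(y_{\mu'})$, then $\ip{\zeta}{\mu}=\ip{\zeta}{\mu'}$.

(ii) For $\alpha\in R$ and $c\in\mathbb Z$, the set $H(\alpha,c)=\{y\in\mathcal Y:\ip{y}{\alpha^\vee}=c+k_\alpha\}$ is closed. It contains $wy_\mu$ if and only if $w^{-1}\alpha$ is a simple root $\alpha_i$ and $a_i(\mu)=c$.
\end{lemma}

\begin{proof}
The only term of $m_\zeta(y_\mu)$ of highest total degree in the $q^{k_\alpha}$ is $q^{\ip{\zeta}{y_\mu}}$, which gives (i). For (ii), note that $H(\alpha,c)$ is a level set of $e^{\hat\alpha}$, and that $\ip{\rho_k}{\beta^\vee}=k_\beta$ exactly when the coroot $\beta^\vee$ has height one.
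\end{proof}

\begin{lemma}\label{clos}
(i) If $E$ is a submonoid of $L$, the closure of $y_E$ consists of the $y\in\mathcal Y$ with $y-\rho_k\in\mathbb RE$, the real span of $E$.

(ii) If $Z\subseteq\mathcal Y$ is closed, then $\{\mu\in L:y_\mu\in Z\}$ is the intersection of $L$ with a finite union of affine subspaces of $V$.
\end{lemma}

\begin{proof}
(i) Let $E^\perp\subseteq\hat L$ be the sublattice orthogonal to $E$. Distinct characters of a monoid are linearly independent. Hence $\sum f_\eta e^\eta$ vanishes on $y_E$ if and only if the sum of the $f_\eta q^{\ip{\eta}{\rho_k}}$ over each coset of $E^\perp$ is zero. The ideal of $y_E$ is thus generated by the elements $e^\eta-q^{\ip{\eta}{\rho_k}}$, $\eta\in E^\perp$.

(ii) We prove the claim for the weights that lie in a given affine subspace $S$, by induction on $\dim S$. It is clear if $y_{L\cap S}\subseteq Z$. Otherwise some $f$ vanishes on $Z$ but not on $y_{L\cap S}$. After clearing denominators, we have on $L\cap S$ a nonempty sum $f(y_\mu)=\sum_i c_iq^{\ell_i(\mu)+g_i(k)}$. Here $c_i\in\mathbb C^\times$, the $\ell_i$ are affine functions on $S$, the $g_i$ are linear forms, and the pairs $(\ell_i,g_i)$ are distinct. At a zero, two exponents must coincide. This confines $\mu$ to finitely many proper affine subspaces of $S$.
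\end{proof}

\section{The Macdonald polynomials \cite{Ch1,Ch2,M1,M2}}

Write $(a;q)_r=\prod_{0\leq i<r}(1-aq^i)$ and $q_\alpha=q^{\ip{\alpha}{\hat\alpha}/2}$. The Macdonald polynomials $P_\lambda$, $\lambda\in L_+$, form the basis of $A^W$ in which $P_\lambda-m_\lambda$ is a combination of the $m_\mu$ with $\mu<\lambda$, and which is orthogonal for the weight
\[
\prod_{\alpha\in R}\frac{(e^\alpha;q_\alpha)_\infty}{(q_\alpha^{k_\alpha}e^\alpha;q_\alpha)_\infty}.
\]
In the extended setting $P_{\lambda+c\epsilon}=z^cP_\lambda$. Exchanging $R$ and $\hat R$ gives the basis $\hat P_\nu$, $\nu\in\hat L_+$, of $\hat A^W$. The symbol $\doteq$ will mean equality up to a factor in $K^\times$.

We shall use the following known facts (see in particular \cite[\S\S4.4, 5.3, 5.9]{M2}). They pass at once from the plain setting to the extended one.

\begin{enumerate}
\item[(M1)] For $f\in\hat A^W$ there is a $W$-invariant difference operator $D_f$ with $D_fP_\lambda=f(y_\lambda)P_\lambda$. We have $D_{m_\nu}=\sum_{\eta\in\hat\Pi(\nu)}c_\eta\tau_\eta$ with $c_\nu\neq0$, and the denominators of the $c_\eta$ are products of factors $1-q^ie^\alpha$.
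\item[(M2)] The polynomials $p_\lambda=P_\lambda/P_\lambda(\hat\rho_k)$ and $\hat p_\nu=\hat P_\nu/\hat P_\nu(\rho_k)$ satisfy the duality $p_\lambda(\hat y_\nu)=\hat p_\nu(y_\lambda)$.
\item[(M3)] $P_\lambda$ is regular at $k=0$, where it equals $m_\lambda$, and likewise for $\hat P_\nu$. In particular $\hat P_\nu(y_\mu)\neq0$ for all $\nu$ and $\mu$.
\item[(M4)] For $l\geq0$ there are operators $U_l$ and $U_l'$, of shifts $l$ and $-l$, such that $U_lP_\lambda\doteq P_{\lambda+\rho_l}$ and $U_l'P_{\lambda+\rho_l}\doteq P_\lambda$ for all $\lambda\in L_+$. They are products of the usual shift operators.
\item[(M5)] Let $\mathcal Z=\mathbb Z[q^{\pm1/h},q^{\pm k_\alpha/h}]$. If $f$ has integer coefficients, $D_f$ preserves $\mathcal Z[L]^W$. Apart from monomials, the denominators of $P_\lambda$ have no irreducible factor that depends on $q$ alone \cite{Ch3,RY}.
\end{enumerate}

We also need the support of the Pieri formula. For $\omega,\lambda\in L_+$,
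\begin{equation}\label{pieri}
m_\omega P_\lambda=\sum_{\gamma\in\Pi(\omega),\ \lambda+\gamma\in L_+}\psi_\gamma P_{\lambda+\gamma},\qquad \psi_\omega=1 .
\end{equation}
Let us recall the reason. Write $m_\omega p_\lambda=\sum g_\mu p_\mu$ and evaluate at $\hat y_\nu$. By (M2) and the dual form of (M1), we get $\sum g_\mu f(y_\mu)=\sum_{\gamma\in\Pi(\omega)}\hat c_\gamma(y_\lambda)f(y_{\lambda+\gamma})$ for $f=\hat p_\nu$, and so for all $f\in\hat A^W$. By Lemma~\ref{sep}(i), the evaluations at the $y_\mu$ are distinct homomorphisms on $\hat A^W$. They are therefore linearly independent, and $g_\mu=0$ unless $\mu-\lambda\in\Pi(\omega)$. Triangularity gives $\psi_\omega=1$.

\section{Creation operators}

Two expressions will be used for the creation operators. All operators are regarded as acting on $A^W$.

\medskip\noindent$\bullet$ Expression 1 (extended setting)

Fix a dominant $\xi\in\hat L_0$ and put $\varpi_j=\omega_j+\ip{\omega_j}{\xi}\epsilon$. If $\lambda=\sum a_j\varpi_j$, then $P_\lambda$ is the plain polynomial of weight $\sum a_j\omega_j$ multiplied by $z^{\ip{\lambda}{\xi}}$. Define, as power series in $u$,
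\begin{equation}\label{F}
\mathcal F(u)=D_f\quad\text{with}\quad f=\prod_{\eta\in W\xi}\frac1{(ue^{\epsilon-\eta};q)_\infty},\qquad
F_j(u)=\mathcal F(u)\,m_{\varpi_j}\,\mathcal F(u)^{-1}.
\end{equation}
We shall see that $F_j(u)$ is a polynomial in $u$. We consider two choices of $\xi$.
\begin{enumerate}
\item[(a)] Number the Dynkin diagram so that each set $\{j,\dots,n\}$ is connected; any node can be taken as the last one. Let $\xi=\hat\omega_n$. If $j=j_0,j_1,\dots,j_r=n$ is the path from $j$ to $n$, put $\xi_j=s_{j_1}\cdots s_{j_r}\xi$.
\item[(b)] Let $\xi$ be strictly dominant, and put $\xi_j=\xi$ for all $j$.
\end{enumerate}
In both cases we set
\begin{equation}\label{B}
B_j=F_j\bigl(q^{\ip{\xi_j}{\rho_k}}\bigr),\qquad j=1,\dots,n .
\end{equation}

\medskip\noindent$\bullet$ Expression 2

Let $\Gamma$ be a finite union of sets $\Pi(\omega)$, and let $m_\Gamma=\sum_{\gamma\in\Gamma}e^\gamma$. Choose $\zeta\in\hat L_+$ such that $\ip{\zeta}{\cdot}$ is injective on $\Gamma$. Let $\phi=(\phi_\gamma)_{\gamma\in\Gamma}$ be a family in $\hat A$ with $w\phi_\gamma=\phi_{w\gamma}$ for all $w\in W$. We set
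\begin{equation}\label{Bphi}
B_\phi=\sum_i(D_{m_\zeta})^i\,m_\Gamma\,D_{\theta_i},\qquad\text{where}\quad
\sum_i\theta_iu^i=\sum_{\gamma\in\Gamma}\phi_\gamma\prod_{\gamma'\in\Gamma\setminus\{\gamma\}}\bigl(u-\tau_{\gamma'}(m_\zeta)\bigr).
\end{equation}
The $\theta_i$ belong to $\hat A^W$, since $W$ permutes the summands on the right.

\medskip
We begin with the action of $F_j(u)$ on an arbitrary Macdonald polynomial.

\begin{proposition}\label{act}
For $\lambda\in L_+$, with the coefficients $\psi_\gamma$ of \eqref{pieri} for $\omega=\varpi_j$,
\begin{equation}\label{defpieri}
F_j(u)P_\lambda=\sum_\gamma\psi_\gamma\prod_{\eta\in W\xi}\bigl(uq^{\ip{\epsilon-\eta}{y_\lambda}};q\bigr)_{\ip{\epsilon-\eta}{\gamma}}\,P_{\lambda+\gamma}.
\end{equation}
The series $F_j(u)$ is a polynomial in $u$ whose coefficients are difference operators, and $F_1(u),\dots,F_n(u)$ commute.
\end{proposition}

\begin{proof}
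If $\gamma\in\Pi(\varpi_j)$ and $\eta=w\xi$, then $\ip{\epsilon-\eta}{\gamma}=\ip{\xi}{\varpi_j-w^{-1}\gamma}$ is a nonnegative integer. So \eqref{defpieri} follows from (M1) and \eqref{pieri}. As the sum of the orbit $W\xi$ is zero, each product in \eqref{defpieri} has degree $|W\xi|\ip{\omega_j}{\xi}$ in $u$. The higher coefficients of $F_j(u)$ therefore act as zero. The other assertions are visible in \eqref{F}.
\end{proof}

\begin{theorem}\label{rod}
Let $\lambda=\sum a_i\varpi_i$ with nonnegative integers $a_i$, and put $J_\lambda=c_\lambda P_\lambda$, where
\begin{equation}\label{c}
c_\lambda=\prod_{j=1}^n\prod_{\eta\in W\xi}\Bigl(q^{\ip{a_1\omega_1+\dots+a_{j-1}\omega_{j-1}}{\xi-\eta}+\ip{\rho_k}{\xi_j-\eta}};q\Bigr)_{a_j\ip{\omega_j}{\xi-\eta}} .
\end{equation}
Then $c_\lambda\neq0$. The relation $B_jJ_\lambda=J_{\lambda+\varpi_j}$ holds in case (a) when $a_{j+1}=\dots=a_n=0$. In case (b) it holds without restriction, and the $B_j$ commute. In both cases
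\begin{equation}\label{rodf}
J_\lambda=B_n^{a_n}\cdots B_2^{a_2}B_1^{a_1}\cdot1 .
\end{equation}
\end{theorem}

\begin{proof}
In case (a) we have $\xi-\xi_j=\sum_{p=1}^rg_p\hat\alpha_{j_p}$, where every $j_p$ in the sum exceeds $j$ and
\begin{equation}\label{g}
g_r=1,\qquad g_p=g_{p+1}\,\bigl|\ip{\hat\alpha_{j_{p+1}}}{\hat\alpha_{j_p}^\vee}\bigr|>0 .
\end{equation}
In both cases, then, the hypothesis on $\lambda$ gives $\ip{\epsilon-\xi_j}{\lambda}=\ip{\xi-\xi_j}{\lambda}=0$. At $u=q^{\ip{\xi_j}{\rho_k}}$, the factor $\eta=\xi_j$ in \eqref{defpieri} becomes $(1;q)_{\ip{\epsilon-\xi_j}{\gamma}}$. Write $\gamma=\varpi_j-\beta$ with $\beta=\sum b_i\alpha_i$, $b_i\geq0$. The term $\gamma$ can survive only if
\[
0=\ip{\epsilon-\xi_j}{\gamma}=\ip{\xi}{\beta}+\ip{\xi-\xi_j}{\lambda+\gamma}.
\]
Both summands are nonnegative because $\lambda+\gamma$ is dominant, so both vanish. In case (b) this gives $\beta=0$.

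In case (a) it gives $b_n=0$ and $\ip{\alpha_{j_p}}{\beta}=0$ for $p=1,\dots,r$. If $b_i=0$ and $\ip{\alpha_i}{\beta}=0$, then $b_{i'}=0$ for all neighbours $i'$ of $i$. Going along the path from $n$ to $j$, we find $b_j=0$. Hence $|\gamma|^2=|\varpi_j|^2+|\beta|^2$. Since $\gamma$ lies in the convex hull of $W\varpi_j$, we again have $\beta=0$. We have shown that
\[
B_jP_\lambda=\prod_{\eta\in W\xi}\bigl(q^{\ip{\lambda}{\xi-\eta}+\ip{\rho_k}{\xi_j-\eta}};q\bigr)_{\ip{\omega_j}{\xi-\eta}}\,P_{\lambda+\varpi_j},
\]
and this product multiplied by $c_\lambda$ is $c_{\lambda+\varpi_j}$.

To prove $c_\lambda\neq0$, it is enough to show that $\ip{\rho_k}{\xi_j-\eta}\neq0$ whenever $\ip{\omega_j}{\xi-\eta}>0$. This is clear in case (b). In case (a), write $\xi-\eta=\sum d_i\hat\alpha_i$, so that $d_j>0$. One can go from $\xi$ to $\eta$ by simple reflections, each of which increases one $d_i$. For $i\neq n$, the first use of $s_i$ raises $d_i$ from $0$ to the current value of $\sum_{i'\neq i}d_{i'}|\ip{\hat\alpha_{i'}}{\hat\alpha_i^\vee}|$. The set of nodes already used thus stays connected and contains $n$. As the diagram is a tree, the nodes $j_r,\dots,j_0$ are first used in this order, and \eqref{g} gives $d_{j_p}\geq g_p$ for $p=r,\dots,1$. So $\xi_j-\eta$ is a nonempty sum of simple roots of $\hat R$, as required.

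Finally, in case (b) all the $B_j$ are taken at the same value of $u$, so they commute by Proposition~\ref{act}.
\end{proof}

\begin{corollary}\label{integral}
The polynomials $J_\lambda$ have coefficients in $\mathcal Z$.
\end{corollary}

\begin{proof}
The series $f^{\pm1}$ in \eqref{F} have coefficients in $\mathbb Z[q,(1-q^i)^{-1}:i\geq1]$. By \eqref{rodf} and (M5), the coefficients of $J_\lambda$ lie in $\mathcal Z[(1-q^i)^{-1}:i\geq1]$. Since $c_\lambda\in\mathcal Z$, the second part of (M5) shows that they are Laurent polynomials. Exact division by $1-q^i$ preserves integrality.
\end{proof}

We now show that case (a) contains \eqref{LV}. Let $R=A_{N-1}$ with the usual numbering, and let $t=q^k$. The orbit $W\xi$ consists of $\eta_N=\xi$ and $\eta_i=s_i\eta_{i+1}$. In the variables $x_i=e^{\epsilon/N-\eta_i}$ we have $z=x_1\cdots x_N$, and $m_{\varpi_j}$ is the elementary symmetric function $e_j$. Moreover
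\[
q^{\ip{\epsilon-\eta_i}{y_\lambda}}=q^{\lambda_i}t^{(N+1)/2-i},\qquad q^{\ip{\xi_j}{\rho_k}}=t^{j+1-(N+1)/2}
\]
for a partition $\lambda$ with parts $\lambda_i$. Define $F_N(u)$ by \eqref{F} with $\varpi_N=\epsilon$. Following \cite{LV2}, let
\begin{gather*}
T_i=1+\frac{x_i-t^{-1}x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad (\pi f)(x)=f(qx_N,x_1,\dots,x_{N-1}),\\
Y_i=T_i\cdots T_{N-1}\pi T_1^{-1}\cdots T_{i-1}^{-1},\qquad
Y_{I,v}=\prod_{p=1}^m(1-vt^{m-p}Y_{i_p}),\qquad x_I=\prod_{i\in I}x_i,
\end{gather*}
where $I=\{i_1<\dots<i_m\}$. We recall the standard relations \cite{KN1,LV2}
\[
tT_ix_iT_i=x_{i+1},\qquad T_iY_{i+1}T_i=Y_i,\qquad \pi T_{i+1}=T_i\pi,\qquad \pi^2T_1=T_{N-1}\pi^2 .
\]
The $Y_i$ commute, and $T_i$ commutes with $x_j$ and $Y_j$ for $j\neq i,i+1$. A symmetric polynomial in the $t^{-i}Y_i$ commutes with all the $T_i$, and acts on $P_\lambda$ through its value at the $q^{\lambda_i}t^{-i}$.

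\begin{theorem}\label{typeA}
On symmetric polynomials, for $m=1,\dots,N$,
\begin{equation}\label{conj}
\sum_{|I|=m}x_IY_{I,v}=F_m\bigl(vt^{m-(N+1)/2}\bigr).
\end{equation}
In particular $B_j$ is the operator $B_j^{(3)}=\sum_{|I|=j}x_IY_{I,t}$ of \cite{LV2}, whose action on every $P_\lambda$ is thus given by \eqref{defpieri}, and the $N$ operators $\sum_{|I|=m}x_IY_{I,vt^{-m}}$ commute.
\end{theorem}

\begin{proof}
Let $\mathcal G=\prod_{i=1}^N(vt^{m-i}Y_i;q)_\infty^{-1}$. This series commutes with the $T_i$ and the $Y_i$, and it restricts to $\mathcal F(vt^{m-(N+1)/2})$ on symmetric polynomials. Let $\Phi=x_N\pi$ be the raising operator of Knop and Sahi \cite{Kn,Sa1}. For $i<N$ the relations above give
\[
Y_i\Phi=t^{-1}x_NT_i\cdots T_{N-2}T_{N-1}^{-1}\pi T_1^{-1}\cdots T_{i-1}^{-1}\pi=t^{-1}\Phi Y_{i+1},
\]
and also $Y_N\Phi=t^{N-1}\pi x_1T_1\cdots T_{N-1}\pi=qt^{N-1}\Phi Y_1$. With $I_0=\{1,\dots,m\}$, it follows that $\mathcal G\Phi^m=\Phi^mY_{I_0,v}\,\mathcal G$.

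Put $Q=(T_m\cdots T_{N-1})(T_{m-1}\cdots T_{N-2})\cdots(T_1\cdots T_{N-m})$, and let $Q^*$ be the same word read backwards. Induction on $m$ gives the familiar formula $Y_1\cdots Y_m=Q\pi^m$. Therefore
\[
\Phi^m=x_{N-m+1}\cdots x_N\pi^m=t^{m(N-m)}Q^*x_{I_0}Q\pi^m=t^{m(N-m)}Q^*x_{I_0}Y_1\cdots Y_m ,
\]
and so $\mathcal Gx_{I_0}=x_{I_0}Y_{I_0,v}\,\mathcal G$.

If $f$ is symmetric, $i\in I$ and $i+1\notin I$, then
\[
tT_i\,x_IY_{I,v}f=x_{s_iI}T_i^{-1}Y_{I,v}f=x_{s_iI}Y_{s_iI,v}f .
\]
This includes the case $v=0$. Applying operators $tT_i$ to the identity for $I_0$, we obtain $\mathcal Gx_If=x_IY_{I,v}\,\mathcal Gf$ for every $I$. The sum over $I$ is \eqref{conj}.
\end{proof}

We return to a general root system and ask which creation operators exist. Let $E\subseteq L_+$ and let $\sigma:E\to L_+$ be any map. An operator $B$ \emph{realizes} $\sigma$ if $BP_\lambda\doteq P_{\sigma(\lambda)}$ for all $\lambda\in E$. Two lemmas will be needed.

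\begin{lemma}\label{expr2}
Let $\lambda$ and $\lambda+\gamma$ be dominant, with $\gamma\in\Gamma$. If $\phi_\gamma$ is the only member of $\phi$ that does not vanish at $y_\lambda$, then $B_\phi P_\lambda\doteq P_{\lambda+\gamma}$.
\end{lemma}

\begin{proof}
By \eqref{pieri}, $m_\Gamma P_\lambda=\sum_{\beta\in\Gamma}g_\beta P_{\lambda+\beta}$. Hence
\[
B_\phi P_\lambda=\phi_\gamma(y_\lambda)\sum_\beta g_\beta\prod_{\gamma'\neq\gamma}\bigl(m_\zeta(y_{\lambda+\beta})-m_\zeta(y_{\lambda+\gamma'})\bigr)P_{\lambda+\beta}.
\]
The product is zero for $\beta\neq\gamma$, and it is nonzero for $\beta=\gamma$ by Lemma~\ref{sep}(i). By (M3), the value of $g_\gamma$ at $k=0$ is the coefficient of $e^{\lambda+\gamma}$ in $m_\Gamma m_\lambda$, which is positive.
\end{proof}

\begin{lemma}\label{finite}
If a difference operator $B$ realizes $\sigma$, then $\sigma(\lambda)-\lambda$ takes finitely many values.
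\end{lemma}

\begin{proof}
Averaging over $W$, we may assume that $B=\sum b_\eta\tau_\eta$ is invariant. Let $\mathcal K$ be the fraction field of $A$. We claim that $B$ is a finite sum of products $aD_fb$ with $a\in\mathcal K^W$, $f\in\hat A^W$ and $b\in A^W$.

Let $\nu$ be maximal among the dominant weights with $b_\nu\neq0$. The $\mathcal K^W$-span of $\tau_\nu(A^W)$ is a ring between $\mathcal K^W$ and $\mathcal K$, hence a field. An element $w$ fixes this field pointwise if and only if $\tau_{w\nu}=\tau_\nu$ on $A^W$, that is, if and only if $w\nu=\nu$. By Galois theory the field contains $b_\nu/c_\nu$, with $c_\nu$ as in (M1). Write $b_\nu/c_\nu=\sum_i a^{(i)}\tau_\nu(b^{(i)})$. Subtracting $\sum_i a^{(i)}D_{m_\nu}b^{(i)}$ from $B$ removes the orbit $W\nu$ from its support and introduces only lower orbits. The claim follows by induction.

Choose a common denominator $g\in A^W$ of the coefficients $a$. By \eqref{pieri} there is a finite set $\Gamma$ such that, for all $\lambda\in L_+$, both $gBP_\lambda$ and $gP_\lambda$ are combinations of the $P_{\lambda+\gamma}$, $\gamma\in\Gamma$. For $\lambda\in E$ we have $gBP_\lambda\doteq gP_{\sigma(\lambda)}\neq0$, and so $\sigma(\lambda)-\lambda\in\Gamma-\Gamma$.
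\end{proof}

\begin{theorem}\label{crit}
A map $\sigma:E\to L_+$ is realized by an operator of shift $l$ if and only if the function
\begin{equation}\label{delta}
\delta:Wy_E\to L,\qquad \delta(wy_\lambda)=w\bigl(\sigma(\lambda)-\lambda-\rho_l\bigr),
\end{equation}
is locally constant in the Zariski topology.
\end{theorem}

\begin{proof}
Put $X=Wy_E$. As $X$ is Noetherian, the condition means that $\delta$ takes finitely many values and that its fibres $X_\gamma=\delta^{-1}(\gamma)$ are closed in $X$.

We first reduce to $l=0$. Write $l=l'-l''$ with $l',l''\geq0$, and define $\sigma'(\lambda+\rho_{l'})=\sigma(\lambda)+\rho_{l''}$. If $B$ realizes $\sigma$ with shift $l$, then $U_{l''}BU'_{l'}$ realizes $\sigma'$ with shift $0$. If $B'$ realizes $\sigma'$ with shift $0$, then $U'_{l''}B'U_{l'}$ realizes $\sigma$ with shift $l$. The map $wy_\lambda\mapsto wy_{\lambda+\rho_{l'}}$ is induced by the automorphism $\kappa_{l'}$ of $K$, so it is a homeomorphism. It identifies the functions $\delta$ attached to $(\sigma,l)$ and to $(\sigma',0)$. We may thus take $l=0$.

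Suppose that $\delta$ is locally constant, and take $\Gamma$ containing its values. If $\gamma\in\Gamma$ is not a value, put $\phi_\gamma=0$. If it is, let $f_1,\dots,f_p$ generate the ideal of $X\setminus X_\gamma$. They have no common zero in $X_\gamma$. Since $X_\gamma$ is countable, there is $c\in\mathbb C$ such that $f=\sum c^if_i$ has no zero in $X_\gamma$. Let $\phi_\gamma$ be the product of the $wf$ over the stabilizer of $\gamma$. We do this for one $\gamma$ in each orbit and put $\phi_{w\gamma}=w\phi_\gamma$. Because $wX_\gamma=X_{w\gamma}$, Lemma~\ref{expr2} shows that $B_\phi$ realizes $\sigma$.

Conversely, let $B=\sum b_\eta\tau_\eta$ satisfy $Bp_\lambda=g_\lambda p_{\sigma(\lambda)}$ with $g_\lambda\neq0$ for $\lambda\in E$. By Lemma~\ref{finite}, we need only show that the fibres are closed. Call $\nu\in\hat L_+$ \emph{good} if $\nu+\eta$ is dominant whenever $b_\eta\neq0$, and if a fixed common denominator of the $b_\eta$ does not vanish at $\hat y_\nu$. For such $\nu$, evaluation at $\hat y_\nu$ and (M2) give
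\[
\sum_\eta b_\eta(\hat y_\nu)\,\hat p_{\nu+\eta}(y_\lambda)=g_\lambda\,\hat p_\nu(y_{\sigma(\lambda)}).
\]
So for every $f$ in the span of the good $\hat p_\nu$, there is $f^*\in\hat A^W$ with $f^*(y_\lambda)=g_\lambda f(y_{\sigma(\lambda)})$ for all $\lambda\in E$.

Choose a basis $(\zeta_i)$ of $V$ inside $\hat L_+$. By the independence of characters, a nonzero element of $A$ cannot vanish at $\hat y_\nu$ for all $\nu$ in a translate of $\hat L_+$. Hence there is a good $\nu$ such that all the weights in the sets $\nu+\hat\Pi(\zeta_i)$ are good. By the dual form of \eqref{pieri}, both $f_0=\hat p_\nu$ and $f_i=m_{\zeta_i}\hat p_\nu$ lie in the span above. For $y=wy_\lambda\in X$ and $\gamma\in L$ we obtain
\[
f_i^*(y)-m_{\zeta_i}(y+\gamma)f_0^*(y)=g_\lambda\,\hat p_\nu(y_{\sigma(\lambda)})\bigl(m_{\zeta_i}(y_{\sigma(\lambda)})-m_{\zeta_i}(y_{\lambda+w^{-1}\gamma})\bigr).
\]
By (M3) and Lemma~\ref{sep}(i), the right side vanishes for all $i$ exactly when $\delta(y)=\gamma$. The left side is the value at $y$ of an element of $\hat A$. Thus $X_\gamma$ is closed in $X$.
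\end{proof}

To verify the criterion, it suffices to cut $E$ into finitely many pieces $E'$ and to check that $\delta$ is constant on the closure of each $y_{E'}$ in $Wy_E$. Indeed, the $W$-translates of these closures form a finite closed cover.

\begin{corollary}\label{monoid}
Let $E$ be a submonoid of $L_+$ and let $\mu\in L_+$. The translation $\lambda\mapsto\lambda+\mu$ on $E$ is realized with shift $l$ if and only if $\mu-\rho_l$ is fixed by every $w\in W$ such that $w^{-1}\rho_k-\rho_k\in\mathbb RE$.
\end{corollary}

\begin{proof}
By Lemma~\ref{clos}(i), these are exactly the $w$ for which some $w^{-1}y_\lambda$, $\lambda\in E$, lies in the closure of $y_E$.
\end{proof}

The next statement shows that the numbering required in case (a) cannot be avoided.

\begin{corollary}\label{order}
Take any dominant $\xi\in\hat L_0$ and any numbering of the nodes. Difference operators $B_j$ such that $B_n^{a_n}\cdots B_1^{a_1}\cdot1\doteq P_{\sum a_i\varpi_i}$ for all exponents exist if and only if, for each $j$, the component $C$ of $j$ in the subdiagram $\{j,\dots,n\}$ contains a node $i$ with $\ip{\alpha_i}{\xi}>0$.
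\end{corollary}

\begin{proof}
The operator $B_j$ must realize the translation by $\varpi_j$ on the monoid generated by $\varpi_1,\dots,\varpi_j$. The elements $w$ of Corollary~\ref{monoid} are here those that fix $\xi$ and send $\alpha_{j+1},\dots,\alpha_n$ to simple roots. Such a $w$ fixes $\omega_i$ whenever $\ip{\alpha_i}{\xi}>0$. If it fixes $\omega_i$ with $i>j$, then $w\alpha_i=\alpha_i$. It then fixes the dominant weight $2\omega_i-\alpha_i$, and hence $\omega_{i'}$ for each neighbour $i'$ of $i$. So the stated condition implies $w\omega_j=\omega_j$. If the condition fails, the product $w_Cw_{C\setminus\{j\}}$ of longest elements is such a $w$, and it moves $\omega_j$.
\end{proof}

We come last to the plain setting. We say that operators $C_1,\dots,C_p$ \emph{give a Rodrigues formula} if, for every $\lambda\in L_+$, there are exponents $b_i\geq0$ such that
\begin{equation}\label{plainf}
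P_\lambda\doteq C_p^{b_p}\cdots C_1^{b_1}\cdot1
\end{equation}
and such that every intermediate result is a nonzero multiple of a Macdonald polynomial.

\begin{theorem}\label{plain}
In the plain setting, operators of shift zero never give a Rodrigues formula, whatever their number. If arbitrary shifts are allowed, a Rodrigues formula exists for every $R$. The least possible number of operators is
\[
p=\begin{cases}n&\text{for }A_1,\ B_n,\ C_n,\ F_4,\ G_2,\\ n+1&\text{for }A_n\ (n\geq2),\ D_n,\ E_6,\ E_7,\ E_8.\end{cases}
\]
\end{theorem}

The lower bounds rest on the following lemma. A subset of $V$ is called \emph{thin} if it is covered by finitely many proper affine subspaces.

\begin{lemma}\label{traj}
In the plain setting, let $\sigma:E\to L_+$ be realized with shift $l$.

(i) If $E$ is thin, so is $\sigma(E)$. If $E$ is not thin, then $\sigma(\lambda)=\lambda+\rho_l$ on all of $E$.

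(ii) There is a finite set $\Omega\subset V$ with the following property. For each $\lambda\in L_+$ there is $v\in\Omega$ such that $\sigma^b(\lambda)\in\lambda+bv+\Omega$ for all $b$ for which $\sigma^b(\lambda)$ is defined.
\end{lemma}

\begin{proof}
(i) By Theorem~\ref{crit}, $E$ splits into finitely many pieces on which $\sigma$ is a translation. This gives the first assertion. If a piece $E'$ is not thin, $y_{E'}$ is dense in $\mathcal Y$ by Lemma~\ref{clos}. Then $\delta$ is constant. Its value is fixed by $W$, and so is zero.

(ii) By Theorem~\ref{crit} and Lemma~\ref{clos}(ii), $E$ is covered by finitely many affine subspaces $S_i$ such that $\sigma$ is the translation by some $\gamma_i$ on $E\cap S_i$. Put $Z_0=V$ and $Z_{b+1}=\bigcup_iS_i\cap(Z_b-\gamma_i)$. These finite unions of affine subspaces decrease, so they are equal to a fixed set $Z$ for all large $b$. If $\sigma^b(\lambda)$ is defined, then $\lambda\in Z_b$. The trajectories that start outside $Z$ therefore have bounded length, and we take $v=0$ for them.

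For each maximal affine subspace $S$ of $Z$, we can choose an index $i(S)$ and a maximal affine subspace $S'$ of $Z$ with $S\subseteq S_{i(S)}$ and $S+\gamma_{i(S)}\subseteq S'$. A trajectory that starts in $S$ has steps $\gamma_{i(S)},\gamma_{i(S')},\gamma_{i(S'')},\dots$ for as long as it is defined. This sequence depends only on $S$ and is eventually periodic. We take for $v$ its mean over a period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plain}]
Write $\rho=\sum\omega_i$.

\emph{Lower bounds.} Suppose that $C_1,\dots,C_p$ give a Rodrigues formula, and let $\sigma_i$ be the map with largest domain that $C_i$ realizes. If all shifts are zero, Lemma~\ref{traj}(i) shows that the set of weights moved by $\sigma_i$ is thin, and so is its image. Only a thin set is then reached from $0$, in whatever order the operators are applied. But $L_+$ is not thin.

For arbitrary shifts, let $E_j$ be the set of weights reached with $C_1,\dots,C_j$. By Lemma~\ref{traj}(ii), $E_j$ is covered by finitely many affine subspaces $v_0+\mathbb Rv_1+\dots+\mathbb Rv_j$. The vector $v_1$ is the same in all of them, since it comes from the trajectory of $0$ under $\sigma_1$. It follows that $p\geq n$, and that $v_1\neq0$ if $p=n$.

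Suppose now that $R$ is simply laced and $p=n\geq2$. As $E_{n-1}$ is thin, the image of $\sigma_n$ is not. By Lemma~\ref{traj}(i), $\sigma_n$ is the translation by $l\rho$ for an integer $l$. If $l\leq0$, take $\lambda\in L_+$ outside the subspaces that cover $E_{n-1}$. The line $\lambda+\mathbb R\rho$ meets $E_{n-1}$ in a finite set, so $\lambda+b\rho$ is not reached when $b$ is large. If $l>0$, all dominant weights with a zero coordinate lie in $E_{n-1}$. Each wall of the dominant chamber then spans one of the covering subspaces, and so is parallel to $v_1$. This forces $v_1=0$. Both cases are impossible, so $p\geq n+1$.

\emph{A formula with $n+1$ operators.} For $J\subsetneq\{1,\dots,n\}$, let $\beta_J$ be the sum of the positive roots in the span of the $\alpha_j$, $j\in J$. The coordinates of $2\rho-\beta_J$ are $0$ on $J$ and at least $2$ elsewhere. Let $M$ be an integer that bounds them for all $J$. For $0\leq r<n$, let $E^{(r)}$ be the set of dominant weights with exactly $r$ coordinates less than $rM$. Define
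\[
\phi_\gamma=\sum_\Delta\ \prod_{\alpha\in R\setminus\Delta}\ \prod_{c=2}^{rM+1}\bigl(e^{\hat\alpha}-q_\alpha^{c+k_\alpha}\bigr),
\]
where $\Delta$ runs over the sets $\{w\alpha_j:j\in J\}$ with $w\in W$, $|J|=r$ and $w\beta_J=-\gamma$. Take $\Gamma$ large enough to contain all the $-w\beta_J$, and put $C^{(r)}=B_\phi U_2$. Let $\lambda\in E^{(r)}$ have its $r$ small coordinates on $J$. By Lemma~\ref{sep}(ii), the only product above that does not vanish at $y_{\lambda+2\rho}$ is the one with $\Delta=\{\alpha_j:j\in J\}$. Lemma~\ref{expr2} gives
\begin{equation}\label{step}
C^{(r)}P_\lambda\doteq P_{\lambda+2\rho-\beta_J}.
\end{equation}

For $\mu\in L_+$, let $r(\mu)\leq n$ be the least $r\geq0$ such that at most $r$ coordinates of $\mu$ are less than $(r+1)M$. By minimality, exactly $r=r(\mu)$ coordinates are less than $rM$, say those on $J$, and the others are at least $(r+1)M$. If $r<n$, then $\lambda=\mu-2\rho+\beta_J$ lies in $E^{(r)}$ with the same set $J$, so that $P_\mu\doteq C^{(r)}P_\lambda$ by \eqref{step}. In passing from $\mu$ to $\lambda$ no coordinate increases and at least one decreases. In particular $r(\lambda)\geq r(\mu)$. Iterating, we find
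\[
P_\mu\doteq(C^{(0)})^{b_0}\cdots(C^{(n-1)})^{b_{n-1}}P_\nu\qquad\text{with } r(\nu)=n .
\]
The weights $\nu$ with $r(\nu)=n$ form a finite set containing $0$. By Theorem~\ref{crit}, every map with finite domain can be realized. One more operator therefore runs through this set, starting from $0$.

\emph{Types $A_1$, $G_2$, $B_n$ and $C_n$.} In types $A_1$ and $G_2$, every fundamental weight is of the form $\rho_l$, and (M4) suffices. In types $B_n$ and $C_n$ we use the standard numbering, so that $\omega_n=\rho_l$, where $l$ is the indicator function of $W\alpha_n$. Let $j<n$. An element of $W$ that sends $\alpha_{j+1},\dots,\alpha_n$ to simple roots fixes $\alpha_n$, the only simple root of its length, and then fixes $\alpha_{n-1},\dots,\alpha_{j+1}$ in turn. The span of these roots contains $\omega_j-2\omega_n$ in type $B_n$, and $\omega_j-\omega_n$ in type $C_n$. By Corollary~\ref{monoid}, the translation by $\omega_j$ on the monoid generated by $\omega_1,\dots,\omega_j$ is realized, with shift $2l$ or $l$ respectively. Together with $U_l$, this gives $n$ operators.

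\emph{Type $F_4$.} We write weights in coordinates, the short simple roots being $\alpha_3=(0,-1,2,-1)$ and $\alpha_4=(0,0,-1,2)$. Let $\Sigma=\{\mathbf c_4,\dots,\mathbf c_{10}\}$ consist of the seven pairs $(c,0)$ and $(0,c)$ with $0\leq c\leq3$. For $4\leq i\leq10$, let $\Lambda_i=\{(0,m,i,0):m\geq0\}$. Consider the following four maps.
\begin{enumerate}
\item[$\sigma_1$:] With $l=0$, send $0$ to $(0,0,4,0)$, send $(0,m,i,0)$ to $(0,m,i+1,0)$ for $4\leq i<10$, and send $(0,m,10,0)$ to $(0,m+1,4,0)$.
\item[$\sigma_2$:] With $\rho_l=(1,1,-1,-1)$, send $(0,m,i,0)\in\Lambda_i$ to $(0,m,\mathbf c_i)$. On the weights with $(a_3,a_4)\in\Sigma$, add $(1,0,0,0)=\rho_l+\alpha_3+\alpha_4$.
\item[$\sigma_3$:] With $\rho_l=(-1,-1,2,2)$, if $a_i=0$ for exactly one $i\in\{3,4\}$, add $\rho_l-\alpha_i$ provided that the result is dominant. The vector added is $(-1,0,0,3)$ for $i=3$ and $(-1,-1,3,0)$ for $i=4$.
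\item[$\sigma_4$:] Add $\rho_l=(0,0,1,1)$.
\end{enumerate}
Starting from any dominant weight, we can undo $\sigma_4$ until $a_3a_4=0$, then undo $\sigma_3$ until $(a_3,a_4)\in\Sigma$, and then undo $\sigma_2$ until we arrive in some $\Lambda_i$. The $\Lambda_i$ lie on the trajectory of $0$ under $\sigma_1$. It remains to show that the four maps can be realized.

For $\sigma_4$ this is (M4). For the others we use Theorem~\ref{crit} and Lemma~\ref{sep}(ii). For $\sigma_3$, the closure of the piece $a_i=0$ lies in $H(\alpha_i,0)$, on which $\delta=-\alpha_i$. Let now $\lambda$ be in the domain of $\sigma_1$ or of $\sigma_2$, with $wy_\lambda$ in the closure of $y_{\Lambda_i}$. Then $w^{-1}$ sends $\alpha_1,\alpha_3,\alpha_4$ to simple roots, and $\lambda$ has the coordinate $i\geq4$ at the short root $w^{-1}\alpha_3$. Hence $\lambda\in\Lambda_i$, and $w$ fixes $\alpha_3$, $\alpha_4$ and $\alpha_1$. As no root is proportional to $\omega_2$, we get $w=1$. So $y_{\Lambda_i}$ is closed in the domain of $\delta$, as is the point $y_0$. This settles $\sigma_1$. Finally, let $\lambda$ be in the domain of $\sigma_2$, with $wy_\lambda$ in the closure of a piece $(a_3,a_4)=\mathbf c_i$. Then $w$ permutes $\alpha_3$ and $\alpha_4$, and $a_3(\lambda)\leq3$. Therefore $\delta(wy_\lambda)=w(\alpha_3+\alpha_4)=\alpha_3+\alpha_4$, which settles $\sigma_2$.
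\end{proof}

\section{Conclusion}

The type $A$ formula \eqref{LV} owes its existence to the variable $x_1\cdots x_N$, which records the degree. By Theorem~\ref{rod}, one such variable is enough for every reduced irreducible root system. By Theorem~\ref{plain}, it can be dispensed with only at the price of shifting the parameters.

Some questions remain open. Outside type $A$, the constant \eqref{c} clears the denominators of $P_\lambda$ but is in general not the smallest one to do so, and we have no formula for $B_j$ as compact as \eqref{conj}. The operators of Theorem~\ref{plain} are optimal in number, but we have not tried to minimize their order. The parameters have been kept generic throughout, and the nonreduced root systems have not been considered.

\begin{thebibliography}{99}
\bibitem{BF} T.~H. Baker and P.~J. Forrester, \emph{A $q$-analogue of the type $A$ Dunkl operator and integral kernel}, Internat. Math. Res. Notices (1997), 667--686.
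\bibitem{Ch1} I. Cherednik, \emph{Double affine Hecke algebras and Macdonald's conjectures}, Ann. of Math. \textbf{141} (1995), 191--216.
\bibitem{Ch2} I. Cherednik, \emph{Macdonald's evaluation conjectures and difference Fourier transform}, Invent. Math. \textbf{122} (1995), 119--145.
\bibitem{Ch3} I. Cherednik, \emph{Intertwining operators of double affine Hecke algebras}, Selecta Math. \textbf{3} (1997), 459--495.
\bibitem{GLP} W. Garc\'{\i}a Fuertes, M. Lorente and A.~M. Perelomov, \emph{An elementary construction of lowering and raising operators for the trigonometric Calogero--Sutherland model}, J. Phys. A \textbf{34} (2001), 10963--10973.
\bibitem{GM} A. Garsia and A. Mellit, \emph{Five-term relation and Macdonald polynomials}, arXiv:1604.08655.
\bibitem{KN1} A.~N. Kirillov and M. Noumi, \emph{Affine Hecke algebras and raising operators for Macdonald polynomials}, Duke Math. J. \textbf{93} (1998), 1--39.
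\bibitem{KN2} A.~N. Kirillov and M. Noumi, \emph{$q$-Difference raising operators for Macdonald polynomials and the integrality of transition coefficients}, CRM Proc. Lecture Notes \textbf{22} (1999), 227--243.
\bibitem{Kn} F. Knop, \emph{Integrality of two variable Kostka functions}, J. Reine Angew. Math. \textbf{482} (1997), 177--189.
\bibitem{Ko} T.~H. Koornwinder, \emph{Lowering and raising operators for some special orthogonal polynomials}, Contemp. Math. \textbf{417} (2006); arXiv:math/0505378.
\bibitem{LV1} L. Lapointe and L. Vinet, \emph{Creation operators for the Macdonald and Jack polynomials}, Lett. Math. Phys. \textbf{40} (1997), 269--286.
\bibitem{LV2} L. Lapointe and L. Vinet, \emph{Rodrigues formulas for the Macdonald polynomials}, Adv. Math. \textbf{130} (1997), 261--279.
\bibitem{M1} I.~G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. \textbf{45} (2000), B45a.
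\bibitem{M2} I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.
\bibitem{NW} A. Nishino and M. Wadati, \emph{Bosonic and fermionic eigenstates for generalized Sutherland models}, arXiv:cond-mat/0008422.
\bibitem{No} M. Noumi, \emph{Raising and lowering operators for the Macdonald symmetric polynomials} (in Japanese), RIMS K\^oky\^uroku \textbf{1005} (1997).
\bibitem{Ra} E.~M. Rains, \emph{A difference-integral representation of Koornwinder polynomials}, Contemp. Math. \textbf{417} (2006); arXiv:math/0409437.
\bibitem{RY} A. Ram and M. Yip, \emph{A combinatorial formula for Macdonald polynomials}, Adv. Math. \textbf{226} (2011), 309--331.
\bibitem{Sa1} S. Sahi, \emph{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Internat. Math. Res. Notices (1996), 457--471.
\bibitem{Sa2} S. Sahi, \emph{Raising and lowering operators for Askey--Wilson polynomials}, SIGMA \textbf{3} (2007), 002.
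\end{thebibliography}

\end{document}
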